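\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\sv}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\pois}{Pois}

\title{Power Distribution in Randomized Weighted Voting:\\ Sharp Estimates for Every Quota}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the Shapley values of a weighted voting game depend on the quota when the weights are obtained by throwing $m$ balls uniformly into $n$ bins. Oren, Filmus, Zick and Bachrach treated three families of quotas, for $m$ of order at least $n^3$. We prove one formula that holds for every $m\ge n$, simultaneously for all quotas and all agents. We also obtain sharp forms of their three theorems, including the leading constants.

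We then show that no weights can separate power from weight by much more than these do. In every game with total weight $1$, largest weight $\Delta$ and quota $q$, the $\ell_1$ distance between the Shapley values and the weights is $O(\sqrt{\Delta/\min(q,1-q)})$. This is the optimal rate in Neyman's renewal theorem for sampling without replacement.
\end{abstract}

\section{Introduction}

A parliament passes a bill when the parties supporting it hold a prescribed number of seats, called the quota. The Shapley value measures the influence of a party by the probability that it tips the vote when the parties declare their support in random order. This influence need not follow the number of seats. If three parties hold $34$, $33$ and $32$ seats, they are equally powerful under a quota of $50$, while under a quota of $67$ the smallest has no power at all.

Oren, Filmus, Zick and Bachrach~\cite{OFZB} asked whether such effects persist when the seats come from a random election, in which each of $m$ voters picks one of $n$ parties uniformly. Their Theorems 4.1--4.3 state the following.
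\begin{enumerate}
\item[(I)] If the quota is more than $\sqrt{3mn}$ away from every multiple of $m/n$, then with high probability all Shapley values are equal. Such quotas exist only if $m>12n^3$.
\item[(II)] If the quota is $\ell m/n$ for an integer $\ell=o(\log n)$, and $m=\Omega(n^3\log n)$, then the smallest Shapley value has expectation $(1+o(1))/(2n)$.
\item[(III)] If instead $\ell/n$ is bounded away from $0$ and $1$, and $m=\Omega(n^3)$, then this expectation is at least $1/n-O(\sqrt{\log n/n^3})$.
\end{enumerate}
These statements leave open smaller electorates, the intermediate multiples of $m/n$, the quotas near a multiple, and the power of the other agents. This paper addresses all four.

\paragraph{Our Contributions}
Section~\ref{sec:uniform} gives a formula for every Shapley value at every quota, assuming only $m\ge n$. It shows that the periodic dependence on the quota appears, for central quotas, when $m$ reaches order $n^2$. It also yields one asymptotic expression that contains both (II) and (III). A separate argument replaces (I) by an asymptotically exact criterion.

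Section~\ref{sec:general} removes all assumptions on the weights. We bound the distance between power and weight in an arbitrary game, and show that the uniform Balls and Bins model attains the bound up to a constant factor.

\subsection{Related Work}

The closest work is~\cite{OFZB} and its conference version~\cite{BFOZ}; we know of no later improvement of (I)--(III). For i.i.d.\ weights from a fixed continuous distribution, Filmus, Oren and Soundararajan~\cite{FOS} found the expected extreme Shapley values by viewing them as increments of a renewal function. We adopt that viewpoint. Jelnov and Tauman~\cite{JT} proved proportionality in expectation for weights uniform on the simplex. In those models the weights do not become nearly equal, which is what causes the periodic effects here.

For arbitrary weights with sum $1$ and maximum $\Delta$, Neyman~\cite{Ney} proved that the $\ell_1$ distance between Shapley values and weights tends to zero with $\Delta/\min(q,1-q)$. His theorem states no rate. Kurz~\cite{KurzNote} conjectured the bound $5\Delta/\min(q,1-q)$. The revised version of~\cite{KurzPoly} gives games with equal heavy agents and very light ones in which the distance has order $\sqrt\Delta$, so the failure of a linear rate is not new. Our contribution is the matching upper bound, which to our knowledge was not known.

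Random arrival times go back to Owen's multilinear extension~\cite{Owen}. Treating Shapley values as correlations with an orthonormal system is in the spirit of De, Diakonikolas and Servedio~\cite{DDS}.

\section{Preliminaries}

\paragraph{General notation}
For a vector $x$ and a set $S$, put $x(S)=\sum_{i\in S}x_i$. The binomial distribution is $\mathrm B(m,p)$, and $\Phi$ is the standard normal distribution function. The Kolmogorov distance between two distributions is the supremum of the absolute difference of their distribution functions.

In the Balls and Bins model, $n$ is large and all limits are taken as $n\to\infty$. The notation $\tO$ hides a factor $C(\log n)^C$ with an absolute constant $C$. A quantity is \emph{negligible} if it is $n^{-\omega(1)}$.

\paragraph{Weighted voting games and the Shapley value}
The agents $N=\{1,\dots,n\}$ have weights $w_i\ge0$, which we do not sort, and the quota satisfies $0<q\le w(N)$. Order the agents uniformly at random. The \emph{pivot} is the first agent at which the accumulated weight is at least $q$, and $\sv_i(q)$ is the probability that $i$ is the pivot. The extreme values are denoted by $\sv_{\min}$ and $\sv_{\max}$.

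\paragraph{Properties of the Shapley value}
The values sum to $1$ and are monotone in the weights. Reversing the order shows that
\begin{equation}\label{eq:dual}
\sv(q)=\sv(w(N)-q+\eta)\qquad\text{for all sufficiently small }\eta>0 .
\end{equation}
For integer weights with sum $m$ this reads $\sv(q)=\sv(m+1-\lceil q\rceil)$, so it suffices to treat $q\le(m+1)/2$. Let $S^{ij}_k$ be the weight of a uniformly random $k$-subset of $N\setminus\{i,j\}$.

\begin{lemma}[{\cite[Lemma 4.1]{OFZB}}]\label{lem:diff}
If $i\neq j$ and $w_i\ge w_j$, then
\[(n-1)(\sv_i-\sv_j)=\sum_{k=0}^{n-2}\Pr[q-w_i\le S_k^{ij}<q-w_j].\]
\end{lemma}

\paragraph{Probabilistic tools}
Besides the standard inequalities of Chernoff, Bernstein, McDiarmid and Dvoretzky--Kiefer--Wolfowitz, we use three published facts.
\begin{itemize}
\item[(F1)] If $S$ is a sum of $k$ samples, drawn with or without replacement from numbers in an interval of length $b$, then $\Pr[|S-\E S|\ge u]\le2e^{-2u^2/(kb^2)}$~\cite{Hoe}.
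\item[(F2)] The total variation distance between $\mathrm B(m,p)$ and $\pois(mp)$ is at most $p$~\cite{BH}.
\item[(F3)] Let $\beta_r$ be the $r$th smallest of $m$ independent uniform variables on $[0,1]$, and $p=r/(m+1)$. The total variation distance between $\beta_r$ and $\mathcal N(p,\frac{p(1-p)}{m+1})$ is $O(1/\sqrt{mp(1-p)})$~\cite[Section 4.2]{Rei}.
\end{itemize}

\section{An Overview of the Results}

\paragraph{The uniform case}
Theorem~\ref{thm:main} expresses the power of an agent through its own weight and the quota alone. Theorem~\ref{thm:theta} evaluates this expression: away from the extreme quotas, power is an affine function of weight, and the slope is a theta function of the quota. Theorems~\ref{thm:extreme} and~\ref{thm:equal} compare with (I)--(III) as follows.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
 & Oren et al. & This paper\\ \hline
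Radius of inequality around $km/n$ & at most $\sqrt{3mn}$ & $\sim\sqrt{mn}\,\Phi'(\Phi^{-1}(k/n))$\\
Equalizing quotas near $m/2$ exist & if $m>12n^3$ & threshold at $m\sim\frac2\pi n^3$\\
Conclusion of (II) holds & if $m=\Omega(n^3\log n)$ & threshold at $m\sim n\log n$\\
Conclusion of (III) holds & if $m=\Omega(n^3)$ & threshold at $m\asymp n^2$\\
Multiples $\ell m/n$ covered & two ranges of $\ell$ & all $1\le\ell<n$\\ \hline
\end{tabular}
\end{center}

\paragraph{Arbitrary weights}
Theorem~\ref{thm:general} gives the optimal rate in Neyman's theorem. It involves neither the number of agents nor the ratios between their weights, so it applies to Balls and Bins with any probabilities and any number of balls.

\section{The Balls and Bins Distribution: a Formula for All Quotas}\label{sec:uniform}

In this section $w_1,\dots,w_n$ are the loads after $m\ge n$ balls are thrown independently and uniformly into $n$ bins. Put
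\[
\mu=\frac mn,\qquad \ell=\frac q\mu,\qquad D=\frac1{\sqrt{1+\ell}}+\frac1{\sqrt\mu},\qquad L=\log^2n,\qquad R=L\sqrt\mu .
\]
The quantity $D$ is the scale on which $n\sv_i$ deviates from $1$, so a useful formula must have an error much smaller than $D$. Since $D\ge1/\sqrt{n+1}$, negligible terms can always be absorbed.

\begin{theorem}\label{thm:main}
Let $m\ge n$. Except with negligible probability, every agent $i$ and every quota $0<q\le(m+1)/2$ satisfy
\[
n\sv_i(q)=\sum_{k=0}^n\Pr\bigl[q-w_i\le \mathrm B(m,\tfrac kn)<q\bigr]+\tO\Bigl(\frac D{\sqrt n}\Bigr).
\]
In the probabilities on the right, $w_i$ is held fixed.
\end{theorem}

Let $B_k\sim\mathrm B(m,k/n)$ and $U(y)=\sum_{k=0}^n\Pr[B_k<y]$, so the sum in the theorem is $U(q)-U(q-w_i)$. The plan is to replace $S^{ij}_k$ by $B_k$ in Lemma~\ref{lem:diff}. The intervals there have probability about $1/\sqrt k$, which is also the error in the Berry--Esseen theorem. We therefore need a finer comparison. All lemmas of this section are proved in Appendix~\ref{app:A}.

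\begin{lemma}\label{lem:local}
Except with negligible probability, the weights have the following properties.
\begin{enumerate}
\item[(a)] $|w_j-\mu|\le R$ for all $j$.
\item[(b)] Their empirical distribution is within Kolmogorov distance $L/\sqrt n$ of $\pois(\mu)$.
\item[(c)] For all $i\ne j$, all $0\le k\le3n/4$ and all intervals $I$ of length at most $2R$,
\[\Pr[S_k^{ij}\in I]=\Pr[B_k\in I]+\tO\bigl(1/\sqrt{n(k+1)}\bigr).\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:shift}
Let $W\sim\mathrm B(m,1/n)$ be independent of $B_k$, where $k\le3n/4$. The Kolmogorov distance between $B_k+W$ and $B_{k+1}$ is $O(1/n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix weights as in Lemma~\ref{lem:local}, and a quota. All the points $q-w_j$ lie in $\mathcal J=[q-\mu-R,\,q-\mu+R]$. The relevant coalition sizes are
\[\mathcal K=\{0\le k\le n:\ |(k+1)\mu-q|\le2LR\sqrt{k+1}\}.\]
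Indeed, let $k\notin\mathcal K$. Since $|\E S_k^{ij}-k\mu|\le2R$, (F1) and Bernstein's inequality show that $\Pr[S_k^{ij}\in\mathcal J]$ and $\Pr[B_k\in\mathcal J]$ are negligible. For $k<n$ so is $\Pr[B_k+W<q]-\Pr[B_{k+1}<q]$, because both variables concentrate around $(k+1)\mu$.

If $k\in\mathcal K$ then $|\sqrt{k+1}-\sqrt\ell|\le b$, where $b=2L^2/\sqrt\mu$. Hence $k\le3n/4$ and $(k+1)^{-1/2}=\tO((1+\ell)^{-1/2})$. Bounding a decreasing sum by its first term plus an integral gives
\begin{equation}\label{eq:K}
\sum_{k\in\mathcal K}(k+1)^{-1/2}\le\tO\bigl((1+\ell)^{-1/2}\bigr)+4b=\tO(D),
\qquad\text{and so}\qquad |\mathcal K|=\tO(D\sqrt n).
\end{equation}
For $1\le k\le 3n/4$ the point probabilities of $B_k$ are $O(1/\sqrt{k\mu})$. Thus the monotone function $U$ varies by $\tO(D)$ on $\mathcal J$.

Lemma~\ref{lem:diff}, Lemma~\ref{lem:local}(c) and \eqref{eq:K} give, for all $i$ and $j$,
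\[(n-1)(\sv_i-\sv_j)=U(q-w_j)-U(q-w_i)+\tO(D/\sqrt n).\]
The right side is $\tO(D)$, so we may replace $n-1$ by $n$. Averaging over $j$,
\begin{equation}\label{eq:avg}
n\sv_i-1=\frac1n\sum_jU(q-w_j)-U(q-w_i)+\tO(D/\sqrt n)=\tO(D).
\end{equation}
By Lemma~\ref{lem:local}(b) and (F2), the empirical distribution is within Kolmogorov distance $\tO(1/\sqrt n)$ of $W$. Also, $q-W\in\mathcal J$ except with negligible probability. Summation by parts therefore replaces the average in \eqref{eq:avg} by $\E U(q-W)$, at a cost of $\tO(D/\sqrt n)$. Finally, $B_n=m\ge q$ and $B_0=0<q$, so Lemma~\ref{lem:shift} and \eqref{eq:K} give
\[
\E U(q-W)=\sum_{k=0}^{n-1}\Pr[B_k+W<q]=U(q)-1+\tO(D/\sqrt n).\qedhere
\]
\end{proof}

The power of $n$ in the error term cannot be improved. Take $m=n^2$ and $q=\mu$, so that $D=\Theta(1)$. With high probability any two agents win, and then $(n-1)\sv_{\min}+1$ is the number of bins with load below $\mu$. The main term of the theorem is, up to a negligible amount, the constant $\Pr[B_1<\mu]$. Now pair up the bins and condition on the pair totals. With probability $\Omega(1)$, there are $\Omega(n)$ totals in $[2\mu,2\mu+\sqrt\mu]$. The pairs split independently, and each of these pairs contributes variance $\Omega(1)$ to the count. So the count fluctuates by $\Omega(\sqrt n)$.

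\subsection{When Is Power Proportional to Weight?}

Put $v=\ell(1-\ell/n)/\mu$, and let
\[
\Theta_v(x)=\sum_{k\in\mathbb Z}\frac{e^{-(x-k)^2/(2v)}}{\sqrt{2\pi v}}=1+2\sum_{r\ge1}e^{-2\pi^2r^2v}\cos(2\pi rx)
\]
be the density of $\mathcal N(0,v)$ modulo $1$. It is even, has period $1$, and decreases on $[0,\frac12]$. The second series gives $\Theta_v=O(1+v^{-1/2})$ and $\Theta_v'=O(1/v)$.

\begin{theorem}\label{thm:theta}
Let $m\ge n$. Except with negligible probability, the following hold for all agents $i$ and all $\mu\le q\le(m+1)/2$.
\begin{enumerate}
\item[(a)] If $w_i\le q/2$, then $\displaystyle n\sv_i=\int_0^{w_i/\mu}\Theta_v(\ell-z)\,dz+O\Bigl(\frac1{\sqrt q}+\frac{w_i}q\Bigr)+\tO\Bigl(\frac D{\sqrt n}\Bigr)$.
\item[(b)] $\displaystyle n\sv_i=1+\Theta_v(\ell)\,\frac{w_i-\mu}\mu+\tO\Bigl(\frac D{\sqrt\ell}\Bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Pr[B_k<r]=\Pr[\beta_r>k/n]$ for integers $1\le r\le m$, we have
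\begin{equation}\label{eq:beta}
U(y)=\E\lceil n\beta_{\lceil y\rceil}\rceil\qquad(0<y\le m).
\end{equation}
Write $\lceil x\rceil=x+s(x)$, where $0\le s<1$. The linear part contributes $nw_i/(m+1)=w_i/\mu+O(w_i/q)$ to $U(q)-U(q-w_i)$.

Let $y\in\{q,q-w_i\}$. The normal approximation of $n\beta_{\lceil y\rceil}$ in (F3) has mean $y/\mu+O(1/\mu)$ and variance $v(1+O((w_i+1)/q))$. As $\sqrt v\asymp\sqrt q/\mu$, the variable $n\beta_{\lceil y\rceil}$ is within total variation distance $O(1/\sqrt q+w_i/q)$ of $y/\mu+\sqrt vZ$, where $Z$ is standard normal. Up to this error, $U(q)-U(q-w_i)$ equals
\begin{equation}\label{eq:saw}
\frac{w_i}\mu+\E s(\ell+\sqrt vZ)-\E s\Bigl(\ell-\frac{w_i}\mu+\sqrt vZ\Bigr).
\end{equation}
The derivative of $x\mapsto\E\lceil x+\sqrt vZ\rceil$ is $\Theta_v$, so \eqref{eq:saw} is the integral in (a).

For (b), the integral over $[0,1]$ equals $1$. On the remaining segment, replacing the integrand by $\Theta_v(\ell)$ costs $O(R^2/(\mu^2v))=\tO(1/\ell)$. This and the errors in (a) are $\tO(D/\sqrt\ell)$. If $w_i>q/2$, then $\ell\le2(1+L)$, and (b) follows from \eqref{eq:avg} and $\Theta_vR/\mu=\tO(D)$.
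\end{proof}

Slope $1$ in (b) means that power is proportional to weight, and slope $0$ means that power is equal. Near the majority quota $v\approx n^2/(4m)$. For $m\ll n^2$ the slope is therefore $1+o(1)$. For $m\gg n^2$ it tends to $0$ between the multiples of $m/n$, and has peaks of height about $\sqrt{2m/(\pi n^2)}$ at the multiples.

\subsection{How Far Apart Are the Weakest and the Strongest Agents?}

\begin{theorem}\label{thm:extreme}
Let $q=\ell m/n$ for an integer $1\le\ell<n$, and put
\[a=\sqrt{2\log n/\mu},\qquad d=\int_0^a\Theta_v(z)\,dz .\]
\begin{enumerate}
\item[(a)] If $m/(n\log n)\to\infty$, then uniformly in $\ell$,
\[\E\sv_{\min}=\frac{1-(1+o(1))d}n,\qquad \E\sv_{\max}=\frac{1+(1+o(1))d}n .\]
\item[(b)] Let $\ell=o(\log n)$ and fix $\eps>0$. If $m\ge(1+\eps)n\log n$, then $n\E\sv_{\min}\to\frac12$. If $m\le(1-\eps)n\log n$, then $n\E\sv_{\min}\to0$.
\end{enumerate}
\end{theorem}

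In part (a), $d\sim a$ if $v\to\infty$, while
\[d\sim\Phi\Bigl(\sqrt{\tfrac{2\log n}{\ell(1-\ell/n)}}\Bigr)-\tfrac12\qquad\text{if }v\to0 .\]
For $\ell=o(\log n)$ the strongest agent thus has three times the power of the weakest. For $\ell\sim c\log n$ we get $n\E\sv_{\min}\to\frac32-\Phi(\sqrt{2/c})$, so the range of $\ell$ in (II) cannot be extended to order $\log n$. For $\ell\sim tn$ with $0<t<1$ we get $d\asymp\sqrt{\log n}\,(n^{-1/2}+\mu^{-1/2})$. Within the range of (a), the bound in (III) therefore holds exactly when $m=\Omega(n^2)$. Its constant is $1/\sqrt{\pi t(1-t)}$ when $m\gg n^2$.

The proof uses standard estimates for the extreme loads.

\begin{lemma}\label{lem:loads}
If $\mu/\log n\to\infty$, then $(\mu-w_{\min})/(a\mu)$ and $(w_{\max}-\mu)/(a\mu)$ converge to $1$ in mean. If $\mu\ge(1+\eps)\log n$, then $c\mu\le w_{\min}\le\mu-c\sqrt{\mu\log n}$ with probability $1-o(1)$, for some $c=c(\eps)>0$. If $\mu\le(1-\eps)\log n$, then $w_{\min}=0$ with probability $1-o(1)$.
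\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:extreme}]
By \eqref{eq:dual} we may assume $\ell\le n/2$, provided that we allow $q=\ell\mu+O(1)$. Such a shift changes \eqref{eq:saw} by $O(1/\sqrt q)$, so Theorem~\ref{thm:theta}(a) still holds with the integer $\ell$. Passing to subsequences, it suffices to prove (a) for $\ell\to\infty$ and for bounded $\ell$.

\emph{Part (a), $\ell\to\infty$.} Let $G(x)=\int_0^x\Theta_v$. This function is odd, is concave on $[0,\frac12]$, and satisfies $G(\frac12)=\frac12$ and $G(x+1)=G(x)+1$. Hence $d\ge a$. Also $d\ge\Phi(a/\sqrt v)-\frac12=\Omega(\min(1,\sqrt{\log n/\ell}))$. Together these give $D=o(d)$. Except with negligible probability $w_{\max}\le2\mu$, and Theorem~\ref{thm:theta}(a) gives
\[n\sv_i-1=G(w_i/\mu-1)+o(d)\qquad\text{for all }i.\]
For $y\ge0$ we have $|G(ay)-d|\le4|y-1|d$. This follows from concavity when $ay\le\frac12$. Otherwise $y\ge2$ and $d\le G(ay)\le2ay\le2yd$. The first part of Lemma~\ref{lem:loads} now gives both expectations.

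\emph{Part (b), and part (a) for bounded $\ell$.} An agent of weight zero has no power, and $n\sv_{\min}\le1$ always. This settles $\mu\le(1-\eps)\log n$.

Now let $\mu\ge(1+\eps)\log n$ and $\sigma=\sqrt{\ell/\mu}$, so that $\sigma=o(\sqrt{\log n/\mu})=o(1)$. By \eqref{eq:beta} and (F3), $U(q)=\ell+\frac12+o(1)$. For $0<y\le q$ we have $\E(n\beta_{\lceil y\rceil}-y/\mu)^2=O(\sigma^2)$. By Chebyshev's inequality, $U(y)=\lceil y/\mu\rceil+o(1)$ whenever the distance from $y/\mu$ to the integers is $\omega(\sigma)$. Lemma~\ref{lem:loads} then gives $U(q-w_{\min})=\ell+o(1)$ in probability. Thus $n\sv_{\min}\to\frac12$ in probability by Theorem~\ref{thm:main}, and hence in mean.

If $\ell$ is bounded and $\mu/\log n\to\infty$, the same argument gives $U(q-w_{\max})=\ell-1+o(1)$. (For $\ell=1$, use that $U$ vanishes on negative numbers.) So $n\sv_{\max}\to\frac32$ in probability. It converges in mean because $n\sv_{\max}\le U(q)+o(1)=O(1)$ except with negligible probability. In this case $d\to\frac12$, as required.
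\end{proof}

\subsection{Which Quotas Make All Agents Equal?}

For $1\le k<n$ let $r_k=\sqrt{mn}\,\kappa(k/n)$, where $\kappa(t)=\Phi'(\Phi^{-1}(t))$.

\begin{theorem}\label{thm:equal}
Let $m/(n\log n)\to\infty$ and fix $\eps>0$. With probability $1-o(1)$, the following hold for all $0<q\le m$.
\begin{enumerate}
\item[(a)] If $|q-km/n|>(1+\eps)r_k$ for all $1\le k<n$, then all Shapley values equal $1/n$.
\item[(b)] If $|q-km/n|<(1-\eps)r_k$ for some $1\le k<n$, then they are not all equal.
\end{enumerate}
\end{theorem}

Let $w_k^-$ and $w_k^+$ be the total weights of the $k$ lightest and the $k$ heaviest agents.

\begin{lemma}\label{lem:partial}
If $\mu/\log n\to\infty$, then $\max_{1\le k<n}|w_k^\pm-(k\mu\pm r_k)|/r_k\to0$ in probability, for both signs.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
By Lemma~\ref{lem:diff}, the values are unequal if and only if exchanging one agent for another turns some losing coalition into a winning one. If the two coalitions have size $k$, then $w_k^-<q\le w_k^+$. Conversely, if $w_k^-<q\le w_k^+$, pass from the $k$ lightest agents to the $k$ heaviest by single exchanges; one of these crosses the quota. So the values are unequal exactly when $q\in\bigcup_{k=1}^{n-1}(w_k^-,w_k^+]$. Now apply Lemma~\ref{lem:partial}.
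\end{proof}

Since $\kappa(\frac12)=1/\sqrt{2\pi}$, gaps between the central intervals open when $m\sim\frac2\pi n^3$. One can also keep the exponentially small failure probability of~\cite{OFZB}. The quantity $\max_S|w(S)-|S|\mu|=\frac12\sum_i|w_i-\mu|$ has mean at most $\frac12\sqrt{mn}$, and moving one ball changes it by at most $1$. By McDiarmid's inequality, (I) holds with radius $\sqrt{mn}$ and failure probability $e^{-n/2}$.

\section{Arbitrary Weights}\label{sec:general}

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that for all $n$, all nonnegative weights with $w(N)=1$ and $\max_iw_i=\Delta$, and all $0<q<1$,
\[\sum_{i\in N}|\sv_i(q)-w_i|\le C\sqrt{\frac\Delta{\min(q,1-q)}} .\]
\end{theorem}

The uniform model shows that the rate is optimal. Take $m=n^3$ and an integer $\ell\in[\sqrt n,n/2]$. By Lemma~\ref{lem:local}(a,b), the average of $|w_i-\mu|$ is $(1+o(1))\sqrt{2\mu/\pi}$. Theorem~\ref{thm:theta}(b) then gives
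\[\sum_i\Bigl|\sv_i(\ell\mu)-\frac{w_i}m\Bigr|=\frac{1+o(1)}{\pi\sqrt{\ell(1-\ell/n)}},\]
while the ratio of the largest weight to the quota is $(1+o(1))/\ell$.

For Balls and Bins with arbitrary probabilities $p_i$ and any $m$, we have $\E w_{\max}\le\log\sum_i\E e^{w_i}\le\log n+2m\max_ip_i$. At the quota $tm$, the expected distance between $\sv$ and $w/m$ is therefore $O\bigl(\sqrt{(\max_ip_i+(\log n)/m)/\min(t,1-t)}\bigr)$.

\subsection{Comparing Agents of Similar Weight}

We discard agents of weight zero, and for now assume $q\le\frac12$ and $\Delta<q/4$. Give the agents independent arrival times $T_i$, uniform on $[0,1]$, and let $S_t=\sum_iw_i\one[T_i\le t]$. Let $\tau_y$ be the first time at which $S_t\ge y$, and let $J_y$ be the agent arriving then. Thus $\sv_i(y)=\Pr[J_y=i]$. We write $\sv(A;y)=\Pr[J_y\in A]$.

It is convenient to discount very early and very late pivots. Put
\[g(t)=\min\{1,\,2t/q,\,4(1-t)\},\qquad \psi_i=\E\bigl[g(\tau_q)\one[J_q=i]\bigr].\]
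Since $g=1$ on $[q/2,3/4]$ and $\operatorname{Var}S_t\le t(1-t)\Delta$, Chebyshev's inequality gives
\begin{equation}\label{eq:cut}
\|\sv(q)-\psi\|_1=1-\psi(N)\le\Pr[S_{q/2}\ge q]+\Pr[S_{3/4}<q]\le4\Delta/q .
\end{equation}

The main step is the following lemma, proved in Appendix~\ref{app:B}. It says that among the agents of weight at most $\delta$, the heaviest receive nearly their proportional share of the power of that group.

\begin{lemma}\label{lem:scale}
Let $0<\delta\le\Delta$, let $A=\{i:w_i\le\delta\}$ be nonempty, and put $u=\sup_{|y-q|\le2\delta}\sv(A;y)/w(A)$. Then
\[\sum_{i:\ \delta/2<w_i\le\delta}\Bigl|\psi_i-w_i\frac{\psi(A)}{w(A)}\Bigr|\le\delta u+10\sqrt{\delta u/q}.\]
\end{lemma}

\subsection{Combining the Scales}

We sum Lemma~\ref{lem:scale} over dyadic scales. The parameter $u$ is controlled by the very distance that we want to bound, but the main term contains only its square root.

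\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix the weights, let $\eps(y)=\sqrt{\Delta/\min(y,1-y)}$, and let
\[K=\sup_{0<y<1}\|\sv(y)-w\|_1/\eps(y)<\infty .\]
We show that $\|\sv(q)-w\|_1\le154\sqrt{1+K}\,\eps(q)$ for $q\le\frac12$. By \eqref{eq:dual} this gives $K\le154\sqrt{1+K}$, which bounds $K$ by an absolute constant. Write $\eps=\eps(q)$. The claim is trivial if $\eps\ge\frac12$, so assume $\Delta<q/4$.

Let $A_k=\{i:w_i\le2^{-k}\Delta\}$ and $P_k=w(A_k)$, and let $k^*$ be the first index with $P_{k^*}<\eps$. For $k<k^*$, let $e_k$ be the left side of Lemma~\ref{lem:scale} with $\delta=2^{-k}\Delta$. If $|y-q|\le2\Delta$ then $\eps(y)\le\sqrt2\eps$, so
\[\sv(A_k;y)\le P_k+\tfrac12\|\sv(y)-w\|_1\le P_k+K\eps .\]
Hence $u\le1+K$, and trivially $u\le1/\eps$. The lemma gives
\[e:=\sum_{k<k^*}e_k\le\sum_{k\ge0}\bigl(2^{-k}\eps+10\cdot2^{-k/2}\eps\sqrt{1+K}\bigr)\le37\eps\sqrt{1+K}.\]

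The numbers $\psi_i-w_i\psi(A_k)/P_k$ sum to zero over $A_k$. Therefore
\begin{equation}\label{eq:chain}
\bigl|\psi(A_{k+1})-P_{k+1}\psi(A_k)/P_k\bigr|\le e_k .
\end{equation}
Let $E_k=\sum_{i\in A_k}|\psi_i-w_i\psi(A_k)/P_k|$, an empty sum being $0$. The triangle inequality and \eqref{eq:chain} give $E_k\le2e_k+E_{k+1}$. Starting from $\psi(A_0)\le1=P_0$, induction on \eqref{eq:chain} gives $\psi(A_{k^*})\le P_{k^*}+e$. Thus $E_{k^*}\le2\psi(A_{k^*})\le2\eps+2e$, and $E_0\le4e+2\eps$. By \eqref{eq:cut},
\[\|\sv(q)-w\|_1\le E_0+2(1-\psi(N))\le4e+2\eps+8\eps^2\le154\eps\sqrt{1+K}.\qedhere\]
\end{proof}

\section{Conclusions and Future Work}

In the uniform Balls and Bins model, the power of an agent is essentially determined by its own weight and the quota, as soon as there are at least as many voters as parties. For large electorates, the gap between power and weight at a multiple of $m/n$ is, up to a constant, the largest that any weights allow.

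Several refinements remain open. We have not optimized the logarithms in Theorem~\ref{thm:main}, and its additive error does not resolve the very small differences in power just inside the intervals of Theorem~\ref{thm:equal}. We also do not know the best constant in Theorem~\ref{thm:general}.

\appendix

\section{Missing Proofs from Section~\ref{sec:uniform}}\label{app:A}

We use a variant of the Poisson approximation technique~\cite{MU}. The loads are distributed as independent $\pois(\mu)$ variables $X_j$ conditioned on having sum $m$. Split $N$ into two halves, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. For either half $H$ and any vector $x$, Stirling's formula gives
\begin{equation}\label{eq:half}
\frac{\Pr[(w_j)_{j\in H}=x]}{\Pr[(X_j)_{j\in H}=x]}=\frac{\Pr[\pois(m-|H|\mu)=m-x(H)]}{\Pr[\pois(m)=m]}=O(1).
\end{equation}
So to bound the probability of an event depending on one half, we may assume that its loads are independent Poisson variables.

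\subsection{Proof of Lemma~\ref{lem:local}}

Let $\theta_1=\min(\pi,n^2/\sqrt\mu)$. Call the weights \emph{typical} if they satisfy (a), (b) and
\begin{equation}\label{eq:cf}
\Bigl|\frac1n\sum_je^{\ii\theta w_j}\Bigr|\le0.9\qquad\text{for }1/\sqrt\mu\le|\theta|\le\theta_1 .
\end{equation}
Each property holds for $N$ if it holds for the empirical distributions of both halves, so \eqref{eq:half} applies. Properties (a) and (b) fail with negligible probability, by the Bernstein and Dvoretzky--Kiefer--Wolfowitz inequalities.

In the range of \eqref{eq:cf}, $|\E e^{\ii\theta X_j}|=e^{-\mu(1-\cos\theta)}\le e^{-2/\pi^2}<0.82$. Take a grid of spacing $1/(100R)$ in this range; it has $O(Ln^2)$ points. By Hoeffding's inequality, the empirical mean has modulus at most $0.87$ at all of them, except with negligible probability. Under (a) this modulus is $R$-Lipschitz in $\theta$, which gives \eqref{eq:cf}.

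It remains to prove (c) for typical weights. Write $S=S_k^{ij}$ and $n'=n-2$.

\paragraph{Small coalitions}
Let $k<L^2$. Sampling with replacement changes the law of $S$ by $O(k^2/n)$ in total variation. Replacing the $k$ samples one at a time by $\pois(\mu)$ variables costs $O(kL/\sqrt n)$ in Kolmogorov distance. Passing from $\pois(k\mu)$ to $B_k$ costs $k/n$ by (F2). The total is $\tO(1/\sqrt{n(k+1)})$.

From now on $L^2\le k\le3n/4$. Let $\chi$ and $\chi_B$ be the characteristic functions of $S$ and $B_k$, and let $\theta_0=L/\sqrt{k\mu}\le1/\sqrt\mu$.

\paragraph{Low frequencies}
We claim that
\begin{equation}\label{eq:low}
|\chi(\theta)-\chi_B(\theta)|=\tO(1/\sqrt n)\qquad\text{for }|\theta|\le\theta_0 .
\end{equation}
Let $w'$ be an independent sample of the loads. Let $x$ and $x'$ be the vectors obtained from $w$ and $w'$ by deleting coordinates $i,j$ and then sorting. For a uniformly random $k$-subset $A$ of $\{1,\dots,n'\}$, the unconditional law of $x'(A)$ is exactly that of $B_k$. It therefore suffices to compare $x(A)$ with $x'(A)$ for a fixed typical $w'$.

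Put $z=x'-x$. Both load vectors have sum $m$, so $|\sum_rz_r|\le4R$. Since $x$ and $x'$ are sorted, $\frac1{n'}\sum_r|z_r|$ is the integral of the absolute difference of their empirical distribution functions. By (a) and (b), this is $O(RL/\sqrt n)$.

For $0\le s\le1$ let $x^s=x+sz$ and $c_r=\E[\one[r\in A]e^{\ii\theta x^s(A)}]$. Then $|c_r|\le k/n'$. Exchanging the indices $r$ and $1$ shows that
\[|c_r-c_1|\le\frac k{n'}\bigl|e^{\ii\theta x^s_r}-e^{\ii\theta x^s_1}\bigr|\le\frac{2kR|\theta|}{n'} .\]
Consequently
\[
\Bigl|\frac d{ds}\E e^{\ii\theta x^s(A)}\Bigr|
=|\theta|\,\Bigl|c_1\sum_rz_r+\sum_rz_r(c_r-c_1)\Bigr|
=O\Bigl(\frac{kR|\theta|}n+\frac{kR^2L\theta^2}{\sqrt n}\Bigr).
\]
For $|\theta|\le\theta_0$ this is $\tO(1/\sqrt n)$. Integrating over $s$ and averaging over $w'$ proves \eqref{eq:low}.

\paragraph{Higher frequencies}
Let $\nu$ be the empirical characteristic function of any $0.97n$ or more of the weights. By \eqref{eq:cf}, $|\nu(\theta)|\le0.96$ for $1/\sqrt\mu\le|\theta|\le\theta_1$. Now $1-|\nu(\theta)|^2$ is the average of $1-\cos\theta(y-y')$ over pairs $y,y'$ of these weights, and $1-\cos r\xi\le r^2(1-\cos\xi)$ for integers $r$. Taking $r=\lceil1/(\sqrt\mu|\theta|)\rceil$ gives
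\[1-|\nu(\theta)|^2=\Omega(\min(1,\mu\theta^2))\qquad\text{for }0<|\theta|\le\theta_1 .\]

We next use a standard pairing argument. List the $n'$ weights in random order $y_1,y_2,\dots$, so that $S=y_1+\dots+y_k$. Let $k'=\min(k,\lfloor n/100\rfloor)=\Omega(k)$. For each $r\le k'$, exchange $y_r$ and $y_{k+r}$ independently with probability $\frac12$. This preserves the law of $S$, so
\[|\chi(\theta)|\le\E\prod_{r\le k'}\bigl|\cos\tfrac\theta2(y_r-y_{k+r})\bigr| .\]
Given the earlier pairs, at least $0.97n$ weights remain, and the next factor has mean square at most $1-\frac12(1-|\nu(\theta)|^2)$ for the corresponding $\nu$. Hence $|\chi(\theta)|\le\exp(-\Omega(k\min(1,\mu\theta^2)))$. Directly, $|\chi_B(\theta)|\le\exp(-\Omega(k\mu\theta^2))$. Both are negligible for $\theta_0\le|\theta|\le\theta_1$.

\paragraph{Inversion}
Let $h=\lceil\sqrt\mu/n\rceil$, and let $V$ be uniform on $\{0,\dots,h-1\}$ and independent of everything else. Let $I'$ be an interval of $O(R)$ integers. The Fourier transform of its indicator is $O(\min(R,1/|\theta|))$, and the characteristic function of $V$ is $O(\min(1,1/(h|\theta|)))$.

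Express $\Pr[S+V\in I']-\Pr[B_k+V\in I']$ by Fourier inversion on $[-\pi,\pi]$. The range $|\theta|\le\theta_0$ contributes $\tO(R\theta_0/\sqrt n)=\tO(1/\sqrt{nk})$. The range $\theta_0\le|\theta|\le\theta_1$ contributes a negligible amount, since $R\theta_1\le Ln^2$. The remaining range, if nonempty, contributes $O(1/(h\theta_1))=O(1/n)$.

Finally, let $b,\dots,b'$ be the integers in $I$. For any integer variable $X$,
\[\Pr[X+V\in[b+h-1,b']]\le\Pr[X\in I]\le\Pr[X+V\in[b,b'+h-1]].\]
For $X=B_k$ the outer terms differ by $O((h-1)/\sqrt{k\mu})=O(1/n)$. Applying the previous estimate to the two outer intervals proves (c). \qed

\subsection{Proof of Lemma~\ref{lem:shift}}

The case $k=0$ is trivial. Let $t=k/n$, $\zeta=e^{\ii\theta}-1$ and $a_t=1+t\zeta$. The two characteristic functions are $(a_ta_{1/n})^m$ and $a_{t+1/n}^m$. Their bases differ by $t\zeta^2/n$, and each base has modulus at most $e^{-\Omega(t\theta^2)}$ on $[-\pi,\pi]$. By Fourier inversion, the Kolmogorov distance is at most
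\[
\frac1{2\pi}\int_{-\pi}^\pi\frac{|(a_ta_{1/n})^m-a_{t+1/n}^m|}{|\zeta|}\,d\theta
\le\frac{mt}n\int_{-\pi}^\pi|\theta|e^{-\Omega(mt\theta^2)}d\theta=O(1/n).\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:loads}}

Let $X\sim\pois(\mu)$ and $f(x)=x\log x-x+1$. Chernoff's bound for the tail beyond $x\mu$ is $e^{-\mu f(x)}$, both for $X$ and for $w_j$. Stirling's formula gives $\Pr[X=r]\ge e^{-\mu f(r/\mu)}/(e\sqrt r)$ for $r\ge1$. Summing the latter over $\lfloor\sqrt\mu\rfloor$ consecutive values, we obtain
\begin{equation}\label{eq:md}
\Pr[\pm(X-\mu)\ge y\sqrt\mu]=e^{-(1+o(1))y^2/2}\qquad\text{when }y\to\infty,\ y=o(\sqrt\mu).
\end{equation}

Suppose that $\mu/\log n\to\infty$, and let $Y\ge0$ be either ratio in the lemma. Bernstein's inequality and a union bound give $\Pr[Y>y]\le n^{1-y^2/(1+ay/3)}$. Since $a\to0$, it follows that $\E(Y-1)_+\to0$. For fixed $0<y<1$, \eqref{eq:half} and \eqref{eq:md} give $\Pr[Y<y]=O((1-n^{-y^2+o(1)})^{n/3})\to0$. So $\E|Y-1|\to0$.

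Suppose that $\mu\ge(1+\eps)\log n$. Then $\Pr[w_{\min}<c\mu]\le ne^{-\mu f(c)}\to0$ for small $c$, because $f(c)\to1$ as $c\to0$. Using $f(x)\le(x-1)^2$, the summation above gives $\Pr[X\le\mu-\frac12\sqrt{\mu\log n}]\ge n^{-1/3}$. By \eqref{eq:half}, some bin is this light with probability $1-o(1)$.

If $\mu\le(1-\eps)\log n$, then $\Pr[X=0]\ge n^{\eps-1}$, and \eqref{eq:half} gives an empty bin in the same way. \qed

\subsection{Proof of Lemma~\ref{lem:partial}}

Since $w_k^++w_{n-k}^-=m$ and $r_k=r_{n-k}$, we may assume $k\le n/2$. We treat $w_k^+$; the other sign is identical. Fix a small $\eta>0$. For $1/n\le t\le\frac12$ put
\[z(t)=\Phi^{-1}(1-t),\qquad y^\pm=z(t)\pm\eta(1+z(t)),\qquad p^\pm=\Pr[\pois(\mu)\ge\mu+y^\pm\sqrt\mu].\]
There is $c=c(\eta)>0$ such that $p^+\le t^{1+c}$ and $p^-\ge t^{1-c}$ for all these $t$ and all large $n$. For $t$ below a small constant this follows from \eqref{eq:md}, and for the other $t$ from the central limit theorem.

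Take $t=r/n$. Consider the events that, in a half $H$, the fraction of loads that are at least $\mu+y^+\sqrt\mu$ is at least $t$, or the fraction that are at least $\mu+y^-\sqrt\mu$ is at most $t$. By \eqref{eq:half} and Chernoff's bound, with $\lambda=p^\pm/t$, each has probability
\[O\bigl(e^{-|H|t(\lambda-1-\log\lambda)}\bigr)=O\bigl(e^{-c'r\log(n/r)}\bigr)\]
for some $c'=c'(\eta)>0$. The sum over $1\le r\le n/2$ is $o(1)$. So with probability $1-o(1)$, for all these $r$, the $r$th largest load lies between $\mu+y^-\sqrt\mu$ and $\mu+y^+\sqrt\mu$.

It remains to sum over $r\le k$. The function $z$ decreases and $\int_0^tz=\kappa(t)$, so
\[0\le n\kappa(k/n)-\sum_{r\le k}z(r/n)\le n\kappa(1/n)-z(k/n).\]
The right side is $o(n\kappa(k/n))$. For bounded $k$, both of its terms are asymptotic to $\sqrt{2\log n}$. For $k\to\infty$, use $\kappa(t)\asymp t\sqrt{\log(1/t)}$, which also gives $k=O(n\kappa(k/n))$. Hence $w_k^+-k\mu=(1+O(\eta)+o(1))\sqrt\mu\,n\kappa(k/n)$ uniformly in $k$. Since $\eta$ was arbitrary, the lemma follows. \qed

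\section{Missing Proofs from Section~\ref{sec:general}}\label{app:B}

Fix $\delta$, $A$ and $u$ as in Lemma~\ref{lem:scale}. Write $B=N\setminus A$, $P=w(A)$, $\tau=\tau_q$ and $J=J_q$. Let $h=-g'$. Then $\int_0^1h=0$ and $\|h\|_2^2=2/q+4\le4/q$, so the variables $h(T_i)/\|h\|_2$ are orthonormal.

A superscript $-i$ refers to the process with agent $i$ deleted and the other weights unchanged. In particular, put $\psi^{-i}(B;y)=\E[g(\tau_y^{-i})\one[J_y^{-i}\in B]]$.

\subsection{An Exact Identity}

The following lemma plays the role of Wald's identity in renewal theory. Let $S_{\tau-}$ be the weight that arrives before the pivot, and put
\[\rho=\bigl((1-\tau)w_J-(q-S_{\tau-})\bigr)\one[J\in A].\]
Since $0<q-S_{\tau-}\le w_J$, we have $|\rho|\le\delta\one[J\in A]$.

\begin{lemma}\label{lem:identity}
For every $i\in A$,
\[P\psi_i-w_i\psi(A)=w_i\psi_i+\E[h(T_i)\rho]+\int_{q-w_i}^q\bigl(\psi(B)-\psi^{-i}(B;y)\bigr)\,dy .\]
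\end{lemma}

\begin{proof}
Fix any agent $j$ and condition on the other arrival times. Let $\alpha=\tau^{-j}_{q-w_j}$ and $\beta=\tau_q^{-j}$. Then $\tau$ is the median of $\alpha,T_j,\beta$, and $J=j$ exactly when $\alpha<T_j<\beta$. As $g(0)=g(1)=0$, integration by parts shows that $h(T_j)\tau$ has conditional mean $\int_\alpha^\beta g$. Hence
\begin{equation}\label{eq:parts}
\E[h(T_j)\tau]=\psi_j .
\end{equation}

Define $Y_j=\one[T_j<\tau]+(1-\tau)\one[J=j]-\tau$. It equals $1-\alpha$, $1-2T_j$ or $-\beta$, according as $T_j$ lies below, inside or above $(\alpha,\beta)$. Its conditional mean is
\[\alpha(1-\alpha)+\int_\alpha^\beta(1-2t)\,dt-\beta(1-\beta)=0 .\]
So $\E[h(T_i)Y_j]=0$ for $i\ne j$. The conditional mean of $-h(T_j)Y_j$ is
\[(1-\alpha)g(\alpha)+\int_\alpha^\beta(1-2t)g'(t)\,dt+\beta g(\beta)=\alpha g(\alpha)+(1-\beta)g(\beta)+2\int_\alpha^\beta g .\]
This is also the conditional mean of $g(\tau)+g(\tau)\one[J=j]$. Therefore, for $i\in A$,
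\begin{equation}\label{eq:Y}
\E\Bigl[h(T_i)\sum_{j\in A}w_jY_j\Bigr]=-w_i(\psi(N)+\psi_i).
\end{equation}

Let $\Lambda$ be the length of $\{y\in(0,q]:J_y\in B\}$. The rest of $(0,q]$ has length $\sum_{j\in A}w_j\one[T_j<\tau]+(q-S_{\tau-})\one[J\in A]$. Thus
\begin{equation}\label{eq:wald}
\sum_{j\in A}w_jY_j=q-\Lambda+\rho-P\tau .
\end{equation}

An agent $j\in B$ contributes $\min(w_j,(q-S_{T_j-})_+)$ to $\Lambda$. Given all arrival times except $T_i$, this contribution is a constant minus $d_j\one[T_i<T_j]$, where $d_j$ is the length of $\{y\in(q-w_i,q]:J_y^{-i}=j\}$. Since $\int_0^{T_j}h=-g(T_j)$,
\begin{equation}\label{eq:Lambda}
\E[h(T_i)\Lambda]=\sum_{j\in B}\E[g(T_j)d_j]=\int_{q-w_i}^q\psi^{-i}(B;y)\,dy .
\end{equation}
Multiply \eqref{eq:wald} by $h(T_i)$ and take expectations. Substituting \eqref{eq:parts}, \eqref{eq:Y}, \eqref{eq:Lambda} and $\psi(N)=\psi(A)+\psi(B)$ gives the lemma.
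\end{proof}

\subsection{The Time Spent near the Quota}

\begin{lemma}\label{lem:window}
Let $y\in\{q,q+\delta\}$ and $X=\tau_y-\tau_{y-\delta}$. Then $\E X\le3\delta u$ and $\E X^2\le2\E X/(|B|+2)$.
\end{lemma}

\begin{proof}
The variable $X$ is the time that $S_t$ spends in $I=[y-\delta,y)$. Let $j\in A$. If $S_t\in I$ then $S_t^{-j}\in[y-2\delta,y)$. As $T_j$ is uniform and independent of $S^{-j}$,
\[\E X\le\Pr\bigl[S^{-j}_{T_j}\in[y-2\delta,y)\bigr].\]
On the latter event, $j$ is the pivot for an interval of quotas of length $w_j$ inside $(y-2\delta,y+\delta)$. So $w_j\E X\le\int_{y-2\delta}^{y+\delta}\sv_j(s)\,ds$. Summing over $j\in A$ gives $P\,\E X\le3\delta uP$.

For the second moment, write
\[\E X^2=2\int_0^1\!\int_0^{1-s}\Pr[S_t\in I,\ S_{t+s}\in I]\,dt\,ds .\]
Let $\mathcal E$ be the event that no agent of $B$ arrives in $(t,t+s]$, and let $t'=t/(1-s)$, which lies in $[t,t+s]$. Agents of $B$ weigh more than $\delta$, so the event in the integral implies both $\mathcal E$ and $S_{t'}\in I$.

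Conditioned on $\mathcal E$, the arrival times remain independent, and every agent, in $A$ or in $B$, has arrived by time $t'$ with probability exactly $t'$. The integrand is therefore at most $(1-s)^{|B|}\Pr[S_{t'}\in I]$. Changing variables from $t$ to $t'$ gives
\[\E X^2\le2\,\E X\int_0^1(1-s)^{|B|+1}ds=\frac{2\,\E X}{|B|+2}.\qedhere\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:scale}}

Let $A'=\{i:\delta/2<w_i\le\delta\}$, so that $|A'|\le2P/\delta$. We bound the three terms on the right of Lemma~\ref{lem:identity}, summed in absolute value over $i\in A'$.

The first term contributes at most $\delta\psi(A)\le\delta uP$.

For the second, $\E\rho^2\le\delta^2uP$. The inequalities of Cauchy--Schwarz and Bessel give
\[\sum_{i\in A'}|\E[h(T_i)\rho]|\le\sqrt{|A'|}\,\|h\|_2\sqrt{\E\rho^2}\le P\|h\|_2\sqrt{2\delta u}.\]

For the third, let $y\in[q-w_i,q]$. The proof of \eqref{eq:parts} applies equally to the process without $i$ at the quota $y$. Hence
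\[\psi(B)-\psi^{-i}(B;y)=\E\Bigl[(\tau_q-\tau_y^{-i})\sum_{j\in B}h(T_j)\Bigr].\]
Since $\tau_y\le\tau_y^{-i}\le\tau_{y+w_i}$, the time $\tau_y^{-i}$ lies between $\tau_{q-\delta}$ and $\tau_{q+\delta}$. Lemma~\ref{lem:window} gives $\E(\tau_q-\tau_y^{-i})^2\le12\delta u/(|B|+2)$. The sum over $B$ has second moment $|B|\,\|h\|_2^2$. By Cauchy--Schwarz, the difference is at most $\|h\|_2\sqrt{12\delta u}$ in absolute value. The intervals of integration have total length at most $P$, so the third term contributes at most $P\|h\|_2\sqrt{12\delta u}$.

Add the three bounds and divide by $P$. Since $\|h\|_2\le2/\sqrt q$ and $2(\sqrt2+\sqrt{12})<10$, the lemma follows. \qed

\end{document}
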